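\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Vir}{Vir}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tAnn}{\widetilde{\mathrm{Ann}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
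\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}

\title{Integrating Virasoro representations\\ by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Henriques and Tener proved that unitary positive energy representations of the Virasoro algebra integrate to holomorphic $*$-representations of the semigroup of annuli. We give a short proof, which starts from the commutation relations and rests on a single Gronwall inequality. The resulting bounds are uniform in the representation, and we use this to treat representations of the Virasoro conformal net by dominated convergence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $c\ge 0$. The Virasoro algebra $\Vir_c$ is spanned by elements $L_n$, $n\in\Z$, and a central element $\mathbf 1$, with
\[
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m+n,0}\,\mathbf 1 .
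\]
We identify a function $X\in\cX:=C^\infty(S^1,\C)$ with the vector field $X\partial_\theta$, and $e^{in\theta}$ with $iL_n$. Then $\Vir_c$ completes to the central extension of $\cX$ given by
\begin{equation}\label{eq:cocycle}
[X,Y]=X'Y-XY',\qquad
\omega(X,Y)=\frac{c}{24\pi i}\int_0^{2\pi}(X'''+X')\,Y\,d\theta .
\end{equation}
Primes will denote derivatives in $\theta$, and dots derivatives in a time variable $t$.

The vector fields with $\Im X\ge0$ generate the semigroup of annuli of Segal and Neretin \cite{Segal,Neretin}. Henriques and Tener enlarged this semigroup by letting the two boundary circles touch, and constructed a central extension $\tAnn_c$ whose elements are scalar multiples of time-ordered exponentials of such vector fields \cite{HT24}. We give new proofs of the two theorems of their subsequent paper \cite{HT25}.

\begin{thmalpha}[Henriques--Tener]\label{thm:A}
Let $(W,\pi)$ be a unitary positive energy representation of $\Vir_c$, with Hilbert space completion $\cH$. The formula
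\[
\pi\Big(z\cdot\!\prod_{1\ge t\ge0}\!\Exp(X(t))\,dt\Big)
:= z\cdot\!\prod_{1\ge t\ge0}\!\Exp\big(\pi(X(t))\big)\,dt
\]
defines a $*$-representation of $\tAnn_c$ by bounded operators on $\cH$, which preserve the domain of $L_0^k$ for every integer $k\ge0$. It is holomorphic for the strong operator topology, and its restriction to thick annuli is holomorphic for the norm topology.
\end{thmalpha}

\begin{thmalpha}[Henriques--Tener]\label{thm:B}
A representation of the Virasoro conformal net determines a holomorphic $*$-representation of $\tAnn_c$ on the same Hilbert space.
\end{thmalpha}

Theorem~\ref{thm:A} is the combination of Theorems~\ref{thm:rep} and~\ref{thm:hol}, and Theorem~\ref{thm:B} is made precise in Theorem~\ref{thm:net}. A version of Theorem~\ref{thm:A} for thick annuli goes back to Neretin \cite{Neretin}.

The proof in \cite{HT25} is the only one of the full statement that we know of. It uses Nelson's commutator theorem, the Lumer--Phillips theorem, and Kato's theory of hyperbolic evolution systems \cite[Ch.~5]{Pazy} to construct the operators. It then develops a formula for differentiating evolution systems in a parameter, and obtains continuity from infinite-dimensional holomorphy. Its key estimate is the quantum energy inequality of Fewster and Hollands \cite{FH}, whose proof relies on the integrated representation of $\Diff(S^1)$ \cite{GW}.

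We assume none of these results. Our tool is Lemma~\ref{lem:gronwall}, which says that an approximate solution of $\dot u=\pi(X)u$ is close to a true solution. We apply it to three approximate solutions. An energy cutoff gives existence, and with it holomorphicity. A first order correction by a vector field gives independence of the framing. The solution for a nearby path gives continuity. The two estimates on $\pi$ that this requires, including the quantum energy inequality, are proved in Section~\ref{sec:estimates}. Apart from textbook analysis, the proof of Theorem~\ref{thm:A} therefore uses only the description of $\tAnn_c$ recalled in Section~\ref{sec:annuli}. For Theorem~\ref{thm:B} we quote the same structure theory of the Virasoro net as \cite{HT25}, but no longer need to factor annuli into bigons.

Many of the ingredients are borrowed. The formula for $\pi$, the idea that boundedness comes from the quantum energy inequality, and the use of the flatness equation \eqref{eq:flat} are from \cite{HT25}. The energy method is classical for symmetric hyperbolic systems \cite{Friedrichs}, and Toledano Laredo \cite{TL} integrated unitary representations by solving differential equations on smooth vectors. The cutoff argument of Proposition~\ref{prop:cutoff} is also known: see \cite{MR,Magnot} for unitary propagators, and the recent preprint \cite{SL}, where essentially the same argument appears in the setting of unitary vertex operator algebras. Our contribution is to derive the rest of Theorem~\ref{thm:A} from that argument and the inequality behind it.

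\section{Annuli and their framings}\label{sec:annuli}

This section describes the domain of our representations, following \cite{HT24} and \cite[\S2]{HT25}. An \emph{annulus} is the closed region $A\subset\C$ between two smooth, positively oriented Jordan curves $\gamma_{in},\gamma_{out}:S^1\to\C$, where the disc bounded by the first lies in the disc bounded by the second. It is \emph{thick} if the curves are disjoint. Isomorphism classes of annuli form a semigroup $\Ann$ under conformal welding, and those with empty interior form the subgroup $\Diff(S^1)$.

Let $\cP^{in}$ be the set of smooth paths $X:[0,1]\to\cX$ with $\Im X\ge0$. A \emph{framing} of $A$ is a smooth surjection $h:S^1\times[0,1]\to A$ such that each $h(\cdot,t)$ is an embedding, $h(\cdot,0)=\gamma_{in}$, $h(\cdot,1)=\gamma_{out}$, and
\[
X:=-\partial_t h/\partial_\theta h
\]
lies in $\cP^{in}$. The last requirement is the sign condition on the Jacobian of $h$. We call $X$ the \emph{path} of $h$. It does not depend on how $A$ is embedded in $\C$.

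\begin{defn}\label{def:ext}
The set $\tAnn_c$ consists of the classes $[h,z]$ of pairs in which $h$ is a framing of some annulus and $z\in\C^\times$. The identifications are
\begin{equation}\label{eq:relation}
[h^1,z]=\Big[h^0,\ z\exp\int_0^1\!\!\int_0^1\omega\big(X^s(t),Y^s(t)\big)\,dt\,ds\Big]
\end{equation}
for every smooth family $(h^s)_{s\in[0,1]}$ of framings of a fixed annulus, where $X^s$ is the path of $h^s$ and $Y^s=-\partial_s h^s/\partial_\theta h^s$.\footnote{The direction of the homotopy is left implicit in \cite[Def.~2.3]{HT25}. We take the one that agrees with \cite[Lem.~5.3]{HT25}.} The class $[h,z]$ is also denoted $z\cdot\prod_{1\ge t\ge0}\Exp(X(t))\,dt$.
\end{defn}

Every class has a representative whose framing is independent of $t$ near $t=0$ and $t=1$. For such representatives the product is $[h_1,z_1][h_2,z_2]=[h_1\cup h_2,z_1z_2]$, where $h_1\cup h_2$ has path $2X_2(2t)$ for $t\le\frac12$ and $2X_1(2t-1)$ for $t\ge\frac12$. The involution is $[h,z]^\dagger=[h^\dagger,\bar z]$, where the reversed framing $h^\dagger$ has path
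\[
X^\dagger(t)=-\overline{X(1-t)} .
\]
For $\Im\tau\ge0$, let $R_\tau=[e^{i(\theta-\tau t)},1]$ be the round annulus with constant path $\tau$. The scalars and the full turns $R_{2\pi n}$ form a central subgroup $\C^\times\times\Z$, with quotient $\Ann$. The factor $\Z$ counts the homotopy classes of framings of a given annulus \cite[Lem.~4.18]{HT24}.

The topology and the complex structure of $\tAnn_c$ come from families of framings, regarded as elements of $C^\infty(S^1\times[0,1],\C)$; see \cite[Prop.~4.20, Prop.~5.5, Thm.~5.13]{HT24}.
\begin{itemize}
\item[(C)] The class $[h,z]$ depends continuously on $(h,z)$. The space $\Ann$ is covered by open sets over which there is a continuous family of framings $B\mapsto h_B$. Every such family gives a local trivialization $(B,\zeta)\mapsto\zeta\cdot[h_B,1]$, $\zeta\in\C^\times\times\Z$, of $\tAnn_c\to\Ann$.
\item[(H)] A map from a finite-dimensional complex manifold to $\tAnn_c$ is holomorphic when it is locally of the form $m\mapsto[h_m,z_m]$, with $h_m$ and $z_m$ holomorphic in $m$.
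\end{itemize}
A map $\tAnn_c\to\cB(\cH)$ is \emph{holomorphic} for a given operator topology if it is continuous for that topology and its composite with every map as in (H) is norm holomorphic. When no topology is named, the strong one is meant.

\section{Time-ordered exponentials by energy cutoff}\label{sec:cutoff}

Let $\Lambda\ge1$ be a self-adjoint operator on a Hilbert space $\cH$, whose inner product is linear in the first variable. For an integer $k\ge0$, let $\cH_k$ be the domain of $\Lambda^k$, with $\ip{v,w}_k=\ip{\Lambda^kv,\Lambda^kw}$. Put $\cH_\infty=\bigcap_k\cH_k$. A path in $\cH_\infty$ is called $C^1$ if it is $C^1$ in every $\cH_k$.

\begin{defn}
A family $(G(t))_{t\in[0,1]}$ of operators on $\cH_\infty$ is \emph{admissible} if, for every $k$, it extends to a norm continuous family in $\cB(\cH_{k+1},\cH_k)$, and there is a constant $\mu_k\ge0$ with
\[
\Re\ip{G(t)v,v}_k\le\mu_k\norm v_k^2\qquad(v\in\cH_\infty,\ t\in[0,1]).
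\]
\end{defn}

\begin{lem}\label{lem:gronwall}
If $G$ is admissible and $v:[0,1]\to\cH_\infty$ is $C^1$, then for all $t$ and $k$,
\[
\norm{v(t)}_k\le e^{\mu_k}\Big(\norm{v(0)}_k+\int_0^1\norm{\dot v(\tau)-G(\tau)v(\tau)}_k\,d\tau\Big).
\]
\end{lem}

\begin{proof}
For $\varepsilon>0$, the function $\varphi=(\norm v_k^2+\varepsilon)^{1/2}$ satisfies
\[
\varphi\dot\varphi=\Re\ip{\dot v,v}_k\le\mu_k\varphi^2+\norm{\dot v-Gv}_k\,\varphi .
\]
Thus the derivative of $e^{-\mu_kt}\varphi$ is at most $\norm{\dot v-Gv}_k$. Integrate, and let $\varepsilon\to0$.
\end{proof}

Let $P_N$ be the spectral projection of $\Lambda$ for $[1,N]$. The operators $G_N(t)=P_NG(t)P_N$ are bounded on $\cH$ and norm continuous in $t$. So the problem $\dot U_N=G_NU_N$, $U_N(0)=P_N$ is solved by the norm convergent series
\begin{equation}\label{eq:dyson}
U_N(t)=P_N+\sum_{j\ge1}\ \int_{t\ge t_1\ge\dots\ge t_j\ge0}G_N(t_1)\cdots G_N(t_j)\,dt_1\cdots dt_j .
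\end{equation}

\begin{prop}\label{prop:cutoff}
If $G$ is admissible, then $U_N(t)$ converges strongly as $N\to\infty$. The limit $U(t)$ maps each $\cH_k$ to itself with norm at most $e^{\mu_k}$. For $\xi\in\cH_\infty$, the path $u(t)=U(t)\xi$ is the unique $C^1$ solution in $\cH_\infty$ of
\[
\dot u=Gu,\qquad u(0)=\xi .
\]
\end{prop}

\begin{proof}
Let $\xi\in\cH_\infty$ and $u_N(t)=U_N(t)\xi$. This is a $C^1$ path in $P_N\cH$, where all our norms are equivalent. Since $P_N$ is an orthogonal projection in every $\cH_k$, the family $G_N$ is admissible with the same constants as $G$. Lemma~\ref{lem:gronwall} gives
\begin{equation}\label{eq:uniform}
\norm{u_N(t)}_k\le e^{\mu_k}\norm\xi_k .
\end{equation}
Using this bound with $k+2$ in place of $k$, we find that, uniformly in $t$,
\[
\norm{\dot u_N-Gu_N}_k=\norm{(1-P_N)Gu_N}_k\le N^{-1}\norm{Gu_N}_{k+1}=O(N^{-1}).
\]
Also $u_N(0)\to\xi$ in $\cH_k$. By Lemma~\ref{lem:gronwall} applied to $u_N-u_M$, the paths $u_N$ converge uniformly in every $\cH_k$ to a path $u$. The last display then shows that $\dot u_N\to Gu$ uniformly in every $\cH_k$, so $u$ is a $C^1$ solution. The same lemma applied to a difference of solutions gives uniqueness. The remaining claims follow from \eqref{eq:uniform}, as $\cH_\infty$ is dense in $\cH_k$.
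\end{proof}

The operator $U(1)$ is the \emph{time-ordered exponential} $\prod_{1\ge t\ge0}\Exp(G(t))\,dt$.

\section{Two estimates for the Virasoro algebra}\label{sec:estimates}

From now on $(W,\pi)$ is a unitary positive energy representation of $\Vir_c$, possibly reducible. Thus $\mathbf 1$ acts as the identity, $L_n$ is adjoint to $L_{-n}$, and $W$ is the direct sum of finite-dimensional eigenspaces $W_E$ of $L_0$, with $E$ bounded below. In fact $E\ge0$. Indeed, repeated application of $L_1$ takes an eigenvector to an eigenvector $v$ of no greater energy with $L_1v=0$, and then $2\ip{L_0v,v}=\norm{L_{-1}v}^2\ge0$.

We use the notation of Section~\ref{sec:cutoff} for $\Lambda=1+L_0$ on the completion $\cH$ of $W$. For $X=\sum_n\hat X_ne^{in\theta}\in\cX$ we put
\[
\pi(X)=i\sum_n\hat X_nL_n,\qquad |X|_p=\sum_n(1+|n|)^p|\hat X_n| .
\]
The first estimate is the energy bound of Goodman and Wallach \cite{GW}, with a standard inductive proof (compare \cite{CW}).

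\begin{lem}\label{lem:energy}
Let $C=(2+c/12)^{1/2}$. For $X\in\cX$, $v\in W$ and $k\ge0$,
\[
\norm{[\Lambda^k,\pi(X)]v}\le C|X|_{k+2}\norm v_k,\qquad
\norm{\pi(X)v}_k\le2C|X|_{k+2}\norm v_{k+1}.
\]
\end{lem}

\begin{proof}
Fix $n\ge1$, and let $b(E)$ be the squared norm of $L_{-n}$ on $W_E$, so that $b(E)=0$ for $E<0$. By adjointness, the squared norm of $L_n$ on $W_E$ is $b(E-n)$. For $v\in W_E$ we have
\[
\norm{L_{-n}v}^2=\norm{L_nv}^2+\big(2nE+\tfrac c{12}(n^3-n)\big)\norm v^2 ,
\]
so $b(E)\le b(E-n)+C^2n^3(1+E)$ for $E\ge0$. After at most $1+E$ iterations we get $b(E)\le C^2n^3(1+E)^2$. Writing $\lambda=1+E$, we conclude that
\[
\norm{L_mv}\le C(1+|m|)^2\lambda\norm v\qquad(m\in\Z,\ v\in W_E).
\]
Next, $[\Lambda^k,L_m]v=((\lambda-m)^k-\lambda^k)L_mv$, and the scalar factor has modulus at most $(1+|m|)^k\lambda^{k-1}$. Since $L_m$ sends distinct eigenspaces to orthogonal subspaces, all $v\in W$ satisfy
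\[
\norm{L_mv}\le C(1+|m|)^2\norm v_1,\qquad
\norm{[\Lambda^k,L_m]v}\le C(1+|m|)^{k+2}\norm v_k .
\]
Now use $\Lambda^kL_m=L_m\Lambda^k+[\Lambda^k,L_m]$, and sum over $m$.
\end{proof}

By continuity, $\pi(X)$ extends to an operator on $\cH_\infty$ with the same bounds, and on that space
\begin{equation}\label{eq:relations}
[\pi(X),\pi(Y)]=\pi([X,Y])+\omega(X,Y),\qquad
\ip{\pi(X)v,w}=-\ip{v,\pi(\bar X)w}.
\end{equation}
The first bound also gives
\begin{equation}\label{eq:lift}
\Re\ip{\pi(X)v,v}_k\le\Re\ip{\pi(X)\Lambda^kv,\Lambda^kv}+C|X|_{k+2}\norm v_k^2 .
\end{equation}
For real $X$ the first term on the right is zero. So $\pi(X(t))$ is admissible for every smooth path of \emph{real} vector fields. We will use this case, together with the following identity, to bound that term in general.

\begin{lem}\label{lem:identity}
Let $X$ and $Y$ be smooth paths in $\cX$, and put $\kappa(t)=\int_0^t\omega(X(\tau),Y(\tau))\,d\tau$. If $u$ is a $C^1$ path in $\cH_\infty$ with $\dot u=\pi(X)u$, then $w=(\pi(Y)+\kappa)u$ satisfies
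\[
\dot w-\pi(X)w=\pi\big(\dot Y-[X,Y]\big)u .
\]
\end{lem}

\begin{proof}
The left side equals $\big(\pi(\dot Y)+\omega(X,Y)-[\pi(X),\pi(Y)]\big)u$. Apply \eqref{eq:relations}.
\end{proof}

The second estimate is a form of the quantum energy inequality. The idea, due to Flanagan \cite{Flanagan} and to Fewster and Hollands \cite{FH}, is to conjugate a positive vector field to a constant one. We do this along a path, in the manner of Moser \cite{Moser}.

\begin{lem}\label{lem:qei}
If $Z\in\cX$ and $g:=\Im Z\ge0$, then
\[
\Re\ip{\pi(Z)v,v}\le\tfrac c{12}\norm{g''}_\infty\norm v^2\qquad(v\in\cH_\infty).
\]
\end{lem}

\begin{proof}
The left side is $\ip{\pi(ig)v,v}$. We may assume that $\norm v=1$ and, by adding a small constant to $g$, that $g>0$. Let $1/a$ be the mean value of $1/g$, and choose a real function $F$ on $S^1$ with $F'=1/g-1/a$. Define real paths $g_t$ and $X$ by
\[
\frac1{g_t}=\frac{1-t}g+\frac ta,\qquad X(t)=Fg_t .
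\]
Then $\dot g_t=g_t^2F'=[X,g_t]$. Let $u$ solve $\dot u=\pi(X)u$ with $u(0)=v$. By Lemma~\ref{lem:identity} with $Y=ig_t$, the path $w=(\pi(ig_t)+\kappa)u$ solves the same equation. As $\pi(X)$ is skew-symmetric, $\ip{u,u}$ and $\ip{w,u}$ are constant. Comparing $t=0$ with $t=1$ gives
\[
\ip{\pi(ig)v,v}=-a\ip{L_0u(1),u(1)}+\kappa(1)\le\kappa(1).
\]

To compute $\kappa(1)$, put $S(t)=\int\big((g_t')^2/g_t-g_t\big)\,d\theta$. Integration by parts and $\dot g_t=g_t^2F'$ give
\[
\dot S=\int\big((g_t')^2-2g_tg_t''-g_t^2\big)F'\,d\theta
=2\int X(g_t'''+g_t')\,d\theta
=-2\int(X'''+X')g_t\,d\theta .
\]
By \eqref{eq:cocycle}, this says that $\omega(X,ig_t)=-\frac c{48\pi}\dot S$. Therefore
\[
\kappa(1)=\frac c{48\pi}\Big(\int\frac{(g')^2}g\,d\theta-\int g\,d\theta+2\pi a\Big)
\le\frac c{48\pi}\int\frac{(g')^2}g\,d\theta ,
\]
because the harmonic mean $a$ of $g$ is at most its arithmetic mean. Finally, Taylor's theorem gives $0\le g(\theta)+xg'(\theta)+\frac12x^2\norm{g''}_\infty$ for all real $x$. Taking the discriminant, we get $(g')^2\le2\norm{g''}_\infty\,g$.
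\end{proof}

\begin{thm}\label{thm:exp}
For $X\in\cP^{in}$, the family $\pi(X(t))$ is admissible, with constants
\[
\mu_0(X)=\tfrac c{12}\max_t\norm{\Im X(t)''}_\infty,\qquad
\mu_k(X)=\mu_0(X)+C\max_t|X(t)|_{k+2}\quad(k\ge1).
\]
In particular its time-ordered exponential exists, and has norm at most $e^{\mu_k(X)}$ on $\cH_k$.
\end{thm}

\begin{proof}
Norm continuity follows from Lemma~\ref{lem:energy}, and the one-sided bounds from Lemma~\ref{lem:qei} and \eqref{eq:lift}. Now apply Proposition~\ref{prop:cutoff}.
\end{proof}

We write $U_X(t)$ for the operators that Proposition~\ref{prop:cutoff} attaches to this family, and $U_X=U_X(1)$. The constants $\mu_k(X)$ do not depend on $W$.

\section{The action of the semigroup of annuli}\label{sec:rep}

In this notation, the formula of Theorem~\ref{thm:A} reads
\begin{equation}\label{eq:action}
\pi([h,z])=z\,U_X,\qquad\text{where $X$ is the path of $h$.}
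\end{equation}
We first show that it respects the identifications \eqref{eq:relation}.

\begin{lem}\label{lem:homotopy}
For $h^s$, $X^s$ and $Y^s$ as in Definition~\ref{def:ext},
\[
U_{X^1}=\exp\Big(\int_0^1\!\!\int_0^1\omega(X^s,Y^s)\,dt\,ds\Big)\,U_{X^0}.
\]
\end{lem}

\begin{proof}
From $\partial_th=-Xh'$ and $\partial_sh=-Yh'$ we get
\[
\partial_s\partial_th=(XY'-\partial_sX)h'+XYh'',\qquad
\partial_t\partial_sh=(X'Y-\dot Y)h'+XYh'' .
\]
Since $h'$ does not vanish, it follows that
\begin{equation}\label{eq:flat}
\dot Y-[X,Y]=\partial_sX .
\end{equation}

Fix $s$ and $\xi\in\cH_\infty$, and let $u(t)=U_{X^s}(t)\xi$. Form $\kappa$ and $w$ as in Lemma~\ref{lem:identity} from $X^s$ and $Y^s$. The boundary parametrizations do not depend on $s$, so $Y^s$ vanishes at $t=0$ and $t=1$. Hence $w(0)=0$ and $w(1)=\kappa(1)u(1)$. By Lemma~\ref{lem:identity} and \eqref{eq:flat}, the path $v=u+\delta w$ satisfies
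\[
\dot v-\pi(X^{s+\delta})v
=-\pi\big(X^{s+\delta}-X^s-\delta\,\partial_sX^s\big)u-\delta\,\pi\big(X^{s+\delta}-X^s\big)w
\]
whenever $s+\delta\in[0,1]$. By Lemma~\ref{lem:energy}, the right side has norm $O(\delta^2)$, uniformly in $t$. Apply Lemma~\ref{lem:gronwall} with $k=0$ to $v(t)-U_{X^{s+\delta}}(t)\xi$, which vanishes at $t=0$. As $\mu_0(X^{s+\delta})$ is bounded in $\delta$, we obtain
\[
U_{X^{s+\delta}}\xi=v(1)+O(\delta^2)=\big(1+\delta\kappa(1)\big)U_{X^s}\xi+O(\delta^2).
\]
So $f(s)=U_{X^s}\xi$ is differentiable, and $\partial_sf=\big(\int_0^1\omega(X^s,Y^s)\,dt\big)f$. Solving this equation proves the lemma on the dense subspace $\cH_\infty$, and hence on $\cH$.
\end{proof}

\begin{thm}\label{thm:rep}
Formula \eqref{eq:action} defines a $*$-representation $\pi:\tAnn_c\to\cB(\cH)$ which preserves every $\cH_k$.
\end{thm}

\begin{proof}
The operators are well defined by Lemma~\ref{lem:homotopy}, and bounded on every $\cH_k$ by Theorem~\ref{thm:exp}. To solve the equation for the path of $h_1\cup h_2$, one solves it for $X_2$ and then for $X_1$, each at double speed. So $\pi$ is multiplicative, by uniqueness of solutions.

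For the involution, take $\xi,\eta\in\cH_\infty$, and put $u(t)=U_X(t)\xi$ and $y(t)=U_{X^\dagger}(1-t)\eta$. Then $\dot u=\pi(X)u$ and $\dot y=\pi(\bar X)y$, so $\ip{u,y}$ is constant by \eqref{eq:relations}. Its values at $t=1$ and $t=0$ are $\ip{U_X\xi,\eta}$ and $\ip{\xi,U_{X^\dagger}\eta}$. Hence $U_X^*=U_{X^\dagger}$.
\end{proof}

\section{Continuous and holomorphic dependence}\label{sec:hol}

We begin with the dependence of $U_X$ on the path. Give $\cP^{in}$ the metric defined by the norm $\norm X_\cP=\max_t|X(t)|_2$. This norm is continuous on $C^\infty(S^1\times[0,1],\C)$. By a holomorphic family of paths we mean a holomorphic map from a finite-dimensional complex manifold to that Fr\'echet space, with values in $\cP^{in}$.

\begin{lem}\label{lem:dependence}
The map $X\mapsto U_X$ has the following properties.
\begin{enumerate}
\item[(i)] It is strongly continuous, and $\norm{U_X}\le\exp(\frac c{12}\norm X_\cP)$.
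\item[(ii)] It takes holomorphic families of paths to norm holomorphic families of operators.
\item[(iii)] It is norm continuous at every $X$ such that $\Im X>0$ on all of $S^1\times[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound follows from Theorem~\ref{thm:exp}. Let $X,Z\in\cP^{in}$ and $\xi\in\cH_\infty$. The path $u(t)=U_X(t)\xi$ satisfies $\dot u-\pi(Z)u=\pi(X-Z)u$. Lemma~\ref{lem:gronwall} applied to $u(t)-U_Z(t)\xi$ therefore gives
\[
\norm{U_X\xi-U_Z\xi}\le2C\,e^{\mu_0(Z)+\mu_1(X)}\,\norm{X-Z}_\cP\,\norm\xi_1 .
\]
So $U_Z\to U_X$ on a dense subspace as $Z\to X$. By the norm bound, the convergence is strong.

(ii) Let $m\mapsto X_m$ be a holomorphic family. For $G=\pi(X_m)$ and fixed $N$, the terms of \eqref{eq:dyson} are holomorphic in $m$, and the series converges locally uniformly. By \eqref{eq:uniform}, its sum has norm at most $e^{\mu_0(X_m)}$ for every $N$. Each matrix coefficient of $U_{X_m}$ is thus the pointwise limit of a locally bounded sequence of holomorphic functions, and is holomorphic by Montel's theorem. A locally bounded operator-valued function with holomorphic matrix coefficients is norm holomorphic, by Cauchy's estimates.

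(iii) Let $\varepsilon=\min\Im X>0$. Every smooth path $Z$ with $\norm{Z-X}_\cP<\varepsilon$ lies in $\cP^{in}$, and by (i) the operators $U_Z$ have a common bound $K$. For such a $Z\ne X$, part (ii) shows that $\zeta\mapsto U_{X+\zeta(Z-X)}$ is holomorphic on the disc of radius $\varepsilon/\norm{Z-X}_\cP$. The Schwarz lemma gives $\norm{U_Z-U_X}\le2K\varepsilon^{-1}\norm{Z-X}_\cP$.
\end{proof}

\begin{thm}\label{thm:hol}
The representation $\pi$ of Theorem~\ref{thm:rep} is holomorphic for the strong operator topology. On thick annuli it is holomorphic for the norm topology.
\end{thm}

\begin{proof}
The path $-\partial_th/\partial_\theta h$ depends continuously and holomorphically on the framing $h$. So the composite of $\pi$ with a map as in (H) is norm holomorphic, by Lemma~\ref{lem:dependence}(ii). In a trivialization as in (C), with $X_B$ the path of $h_B$, the representation is
\[
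(B,z,n)\longmapsto z\,e^{2\pi inL_0}\,U_{X_B},
\]
which is strongly continuous by Lemma~\ref{lem:dependence}(i).

Suppose that $B_0$ is thick. The image of $h_{B_0}$ is then diffeomorphic to a cylinder, and since $\Diff(S^1)$ is connected, it has a framing $\ell$ which is a diffeomorphism. For $B$ near $B_0$, the map $\ell+h_B-h_{B_0}$ is an embedding, because it is $C^1$-close to $\ell$, and it has the same boundary values as $h_B$. These maps form another continuous family of framings, whose path at $B_0$ has strictly positive imaginary part. In the corresponding trivialization, Lemma~\ref{lem:dependence}(iii) gives norm continuity at all points over $B_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{The Virasoro conformal net}\label{sec:net}

Suppose now that $\Vir_c$ has a unitary vacuum representation $\pi_0$. For real $X\in\cX$, regarded as a constant path, the operators $U_{tX}$ form the unitary group $e^{t\pi(X)}$. The Virasoro net assigns to an interval $I\subset S^1$ the von Neumann algebra $\cA_c(I)$ generated by the $e^{\pi_0(X)}$ with $X$ real and supported in $I$. A representation $\rho$ of the net is a family of normal representations $\rho_I$ of these algebras on one separable Hilbert space, compatible with inclusions of intervals. We quote two facts.
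\begin{itemize}
\item[(N1)] Every representation of $\cA_c$ is a direct integral of irreducible representations. This is \cite[Prop.~56]{KLM}, which applies because $\cA_c$ is split \cite{MTW}.
\item[(N2)] An irreducible representation $\rho$ of $\cA_c$ acts on the completion of an irreducible unitary positive energy representation $\pi$ of $\Vir_c$, in the following way. For each $I$ there is a unitary $V$ such that $\rho_I(x)=VxV^*$, and $Ve^{\pi_0(X)}V^*=e^{\pi(X)}$ for all real $X$ supported in $I$. See \cite[Prop.~2.1]{Carpi} and \cite[\S1 and Lem.~2.1]{Weiner}.
\end{itemize}
Call an element of $\tAnn_c$ \emph{localized in $I$} if it has the form $[h,z]$, with the path of $h$ supported in $I$ at all times. These elements are the bigons of \cite[\S7]{HT25}.

\begin{lem}\label{lem:intertwine}
Let $\pi_1$ and $\pi_2$ be unitary positive energy representations of $\Vir_c$. Let $V$ be a bounded operator between their completions, with $Ve^{\pi_1(X)}=e^{\pi_2(X)}V$ for all real $X$ supported in $I$. Then $V\pi_1(A)=\pi_2(A)V$ for all $A$ localized in $I$.
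\end{lem}

\begin{proof}
Differentiating the hypothesis gives $\ip{V\pi_1(X)u,y}=-\ip{Vu,\pi_2(\bar X)y}$ for vectors $u,y$ in the respective spaces $\cH_\infty$ and real $X$ supported in $I$. Both sides are complex linear in $X$, so this holds for complex $X$ too. For the path of $A$, form $u(t)$ in $\pi_1$ and $y(t)$ in $\pi_2$ as in the proof of Theorem~\ref{thm:rep}. Then $\ip{Vu(t),y(t)}$ is constant, and therefore $\ip{V\pi_1(A)\xi,\eta}=\ip{V\xi,\pi_2(A)^*\eta}$.
\end{proof}

Let $A$ be localized in $I$. Taking $V$ in the commutant of $\cA_c(I)$ shows that $\pi_0(A)\in\cA_c(I)$. Taking $V$ as in (N2) shows that $\rho_I(\pi_0(A))=\pi(A)$ when $\rho$ is irreducible.

\begin{thm}\label{thm:net}
For every representation $\rho$ of $\cA_c$ on a Hilbert space $\cK$, there is a unique holomorphic representation $\pi_\rho:\tAnn_c\to\cB(\cK)$ such that $\pi_\rho(A)=\rho_I(\pi_0(A))$ whenever $A$ is localized in an interval $I$. It is a $*$-representation.
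\end{thm}

\begin{proof}
Let $\Gamma\subset\tAnn_c$ be the preimage of $\Diff(S^1)$. This group is generated by localized elements. Indeed, the scalars are localized, $\Gamma/\C^\times$ is the universal cover of $\Diff(S^1)$, and a diffeomorphism near the identity is a product of two diffeomorphisms near the identity that are supported in intervals.

Write $\rho=\int^\oplus\rho_s\,ds$ as in (N1), and let $\pi_s$ correspond to $\rho_s$ as in (N2). We claim that for $X\in\cP^{in}$, the operators $U_X^s$ built from $\pi_s$ form a measurable field. Measurable fields are closed under linear combinations, products, and pointwise strong limits of sequences. The field $\pi_s(A)$ is measurable for localized $A$, where it equals $\rho_{s,I}(\pi_0(A))$, and hence for all $A\in\Gamma$. So $e^{\pi_s(Y)}$ is measurable for every real $Y\in\cX$. Constant $Y$ give the unitary group of $L_0$, so the spectral projections $P_N$ are measurable. Then
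\[
\pi_s(Y)P_N=\lim_{j\to\infty}j\big(e^{\pi_s(Y)/j}-1\big)P_N
\]
is measurable for real $Y$, and by linearity for all $Y\in\cX$. The claim now follows from \eqref{eq:dyson} and Proposition~\ref{prop:cutoff}.

The bound in Lemma~\ref{lem:dependence}(i) is independent of $s$. Hence $\int^\oplus U_X^s\,ds$ obeys the same bound, and $\pi_\rho=\int^\oplus\pi_s\,ds$ is a $*$-representation with the required values on localized elements. Properties (i) and (ii) of that lemma pass to the direct integral, by dominated convergence and by differentiating matrix coefficients under the integral sign. So $\pi_\rho$ is holomorphic, by the first paragraph of the proof of Theorem~\ref{thm:hol}.

Any two representations as in the statement agree on $\Gamma$. On the round annuli $R_\tau$, their difference is strongly continuous for $\Im\tau\ge0$, holomorphic for $\Im\tau>0$, and zero for real $\tau$. It therefore vanishes, by Schwarz reflection. By uniformization every thick element lies in some $\Gamma R_\tau\Gamma$, so the two representations agree on thick elements. For arbitrary $A$ and $\varepsilon>0$, the element $AR_{i\varepsilon}$ is thick. Letting $\varepsilon\to0$ shows that they agree on $A$.
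\end{proof}

\end{document}
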